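# Spatial chaos of a charged dilaton-AdS black hole under arbitrary periodic thermal perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the spatial thermal chaos of a charged dilaton-AdS black hole in the extended phase space without the Melnikov approximation. For each subcritical isotherm and each compact range of spinodal pressures, we prove that there is one amplitude bound, independent of period and waveform, below which every nonconstant periodic temperature profile produces chaos for all but finitely many ambient pressures. This holds for every dilaton parameter $0\le\alpha<1$, including the Reissner-Nordström-AdS case. Moreover, for a harmonic profile of any given wave number, the Melnikov function has simple zeros at the phase transition pressure but vanishes identically at infinitely many other pressures. The usual first-order argument therefore cannot give our result, even for a harmonic profile.

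## I. Introduction

Chaos in black hole physics is most familiar from the motion of particles and strings [1]. A different kind arises from thermodynamics. When the cosmological constant is treated as a pressure, charged AdS black holes have the phase structure of a van der Waals fluid [2]. For that fluid, Slemrod and Marsden [3] used the Melnikov method [4] to find temporal and spatial chaos under periodic thermal perturbations.

Their analysis has been carried over to Reissner-Nordström-AdS [5], Gauss-Bonnet [6] and Born-Infeld [7] black holes. Dai, Chen and Jing [8] treated the charged dilaton-AdS black hole, and further cases followed [9,10]. These works report that temporal chaos needs an amplitude above a threshold, whereas spatial chaos is always present.

The spatial statement rests on the first-order Melnikov function for $T=T_0+\epsilon\cos px$, and this has three limitations.

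- The function has simple zeros only if a certain Fourier integral is nonzero. This is not verified in [8]. In [10] the vanishing case is listed but not excluded.
- The admissible $\epsilon$ depends on $p$, and the Fourier integral is exponentially small for short waves.
- Only one waveform is covered.

The general theory does not remove these limitations. Melnikov functions can vanish identically [11]. The asymptotic formulas for rapid forcing in [12,13] assume analytic perturbations and a nonvanishing coefficient. Variational constructions of chaotic patterns assume a gap in the set of heteroclinic solutions [14].

In this paper we prove that spatial chaos occurs for **every nonconstant periodic $C^1$ temperature profile within a fixed distance of $T_0$**, at all but finitely many ambient pressures. The distance is measured in the supremum norm and does not depend on the period, the waveform or the temperature gradient. The precise statement closes Sec. III D.

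Two ideas are borrowed. Comparing invariant manifolds near a complex singularity of the separatrix goes back to Lazutkin and to Holmes, Marsden and Scheurle [15]. The passage from noncoincident separatrices to chaos uses Poincaré's area argument and a theorem of Burns and Weiss [16]. The new ingredient is a monotonicity property of the complexified interface between small and large black holes. It replaces the asymptotic evaluation of the splitting by an exact identity whose integrand has one sign.

Section II recalls the equation of state. Section III contains the proofs, and Sec. IV gives a summary.

## II. Thermodynamics of the charged dilaton-AdS black hole

We consider the four-dimensional black hole of Einstein-Maxwell-dilaton theory [17], with charge $q\ne0$, dilaton parameter $\alpha$ and scale $b>0$. Put $\gamma=\alpha^2/(1+\alpha^2)$. In terms of the specific volume $v=2(1+\alpha^2)(3-\alpha^2)r_+/(3+\alpha^2)$, the equation of state is [8,17]

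$$
P(v,T)=\frac Tv-a\,v^{2\gamma-2}+c\,v^{2\gamma-4},\tag{1}
$$

$$
a=\frac{(1+\alpha^2)^{2-2\gamma}}{2\pi(2b)^{2\gamma}(1-\alpha^2)}\Big(\frac{3-\alpha^2}{3+\alpha^2}\Big)^{1-2\gamma},\qquad
c=\frac{2q^2(1+\alpha^2)^{4-2\gamma}}{\pi(2b)^{2\gamma}}\Big(\frac{3-\alpha^2}{3+\alpha^2}\Big)^{3-2\gamma}.
$$

We take $0\le\alpha<1$, the range with a van der Waals transition. Then $a,c>0$ and

$$
\kappa\equiv\tfrac52-\gamma\in\left(2,\tfrac52\right].\tag{2}
$$

Nothing else about the black hole parameters will be used.

Fix a temperature $0<T_0<T_c$, where $T_c$ is the critical temperature. The isotherm has a local minimum at $v_\alpha$ and a local maximum at $v_\beta$. For a pressure in the spinodal range

$$
\max\{0,P(v_\alpha,T_0)\}<B<P(v_\beta,T_0),\tag{3}
$$

the equation $P(v,T_0)=B$ has three simple roots $v_1<v_2<v_3$. The outer two describe the small and the large black hole. The equal area law selects the phase transition pressure $P_0>0$. Throughout, $I$ is a compact interval in the range (3) with $P_0$ in its interior.

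## III. Chaos in the black hole fluid under spatial thermal perturbations

As in [3,8], a static configuration at ambient pressure $B$ obeys

$$
Av''+P(v,T(x))=B,\qquad -\infty<x<\infty .\tag{4}
$$

We rescale $x$ so that $A=1$. The profile $T$ is $C^1$ with period $L$, and $\epsilon=\sup|T-T_0|$. The constants denoted by $C$, and all smallness conditions on $\epsilon$, are independent of $T$ and $L$. We write $\asymp$ for two-sided bounds with such constants.

We call Eq. (4) *chaotic* if some iterate of its period map, restricted to a compact invariant set, has the full shift on two symbols as a topological factor. The period map then has positive topological entropy.

### A. The unperturbed interface in the complex plane

Take $T=T_0$ and $B=P_0$, and put $W(v)=\int_{v_1}^v[P_0-P(\tilde v,T_0)]\,d\tilde v$. This function is nonnegative and has double zeros at $v_1$ and $v_3$. For $j=1,3$ write $\lambda_j=\sqrt{W''(v_j)}$ and $u_j=\ln v_j$.

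The interface $V$ is the increasing heteroclinic solution from $v_1$ to $v_3$. Its logarithm $U=\ln V$ obeys $U'=g(U)$, where $g^2=2G$ and

$$
G(u)=e^{-2u}W(e^u)=P_0e^{-u}+(C_0-T_0u)e^{-2u}-a_1e^{-(2\kappa-2)u}+c_1e^{-2\kappa u}.\tag{5}
$$

Here $C_0$ is real, $a_1=a/(2\kappa-4)>0$ and $c_1=c/(2\kappa-2)>0$. Let $\theta_0=\pi/\kappa<\pi/2$.

We first locate the points where $G$ is real. A nonzero real combination of
$$e^{-\xi},\quad e^{-2\xi},\quad \xi e^{-2\xi},\quad e^{-(2\kappa-2)\xi},\quad e^{-2\kappa\xi}$$
has at most four real zeros, counted with multiplicity. It has at most three if the last term is absent [18].

On the real axis $G\geq0$ vanishes at $u_1,u_3$ and tends to zero at $+\infty$. Hence $G'$ has exactly four zeros $z_1=u_1<z_2<z_3=u_3<z_4$, all simple.

For $0<\theta<\theta_0$ put $\phi_\theta(\xi)=\operatorname{Im}G(\xi+i\theta)$. Its coefficients of $e^{-\xi}$ and $e^{-2\kappa\xi}$ are $-P_0\sin\theta$ and $-c_1\sin2\kappa\theta$. It therefore has at most four zeros for $\theta<\theta_0/2$, and at most three for $\theta\ge\theta_0/2$. Indeed, the last term drops out at $\theta_0/2$, and beyond this value the signs at $\xi=\pm\infty$ are opposite.

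Since $\phi_\theta/\theta\to G'$ as $\theta\to0$, four curves of simple zeros, $\Gamma_j:\ \xi=\xi_j(\theta)$, start at the points $z_j$. While a zero is simple, $G'\neq0$ there, so the real function $G$ is strictly monotone along its curve. By Taylor expansion at $z_j$, it decreases from zero on $\Gamma_1,\Gamma_3$ and increases from a positive value on $\Gamma_2,\Gamma_4$. Neighbouring curves thus cannot meet.

No curve escapes to $\xi=+\infty$, because $\sin\theta>0$. Escape to $-\infty$ is possible only at $\theta=\theta_0/2$. Near that value $\operatorname{Re}G<0$ for $\xi\ll0$, so $\Gamma_2$, and with it $\Gamma_3$ and $\Gamma_4$, stays bounded.

The curves consequently supply the largest permitted number of distinct zeros, which forces these zeros to remain simple. By the implicit function theorem, $\Gamma_1$ continues as a graph for all $\theta<\theta_0/2$, and the other three continue for all $\theta<\theta_0$. There are no further zeros.

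Finally, $\phi_{\theta_0}(\xi)<0$ for $\xi\ll0$, since $\sin 2\theta_0>0$. For $\theta$ just below $\theta_0$, on the other hand, $\phi_\theta(\xi)\to+\infty$ as $\xi\to-\infty$. Hence $\xi_2(\theta)\to-\infty$ as $\theta\to\theta_0$.

It follows that $G\ne0$ in the strip $0<\operatorname{Im}u<\theta_0$. The branch $g$ is holomorphic there and across the real axis, with $g'(u_1)=\lambda_1$ and $g'(u_3)=-\lambda_3$. Inside the strip, $g$ is real only on $\Gamma_2$, where it is positive, and on $\Gamma_4$, where it is negative. The sign of $g'$ on the real axis shows that

$$
\operatorname{Im}g<0\ \text{ in the region }\mathcal R\text{ between }\Gamma_2\text{ and }\Gamma_4,\tag{6}
$$

and that $\operatorname{Im}g>0$ on either side of $\mathcal R$. The flow $u'=g(u)$ crosses $\Gamma_2$ to the right and $\Gamma_4$ to the left. An orbit in $\mathcal R$ therefore stays there, descends towards the real axis and converges to $u_3$.

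Now let $Y(u)=\int du/g$ be real on $(u_1,u_3)$. It has a finite limit as $\operatorname{Re}u\to-\infty$ in the strip. Passing above the pole at $u_1$ shows that the imaginary part of this limit is $d=\pi/\lambda_1$. We choose the real constant of integration so that the limit is $id$.

Along $\Gamma_2$ the differential of $\operatorname{Im}Y$ is $d\theta/g>0$, so $\operatorname{Im}Y$ increases from $0$ to $d$. Along an orbit, $\operatorname{Im}Y$ is constant. The orbit through a point of $\Gamma_2$ thus cannot approach $\operatorname{Re}u=-\infty$. Followed backwards, it stays to the left of $\Gamma_2$, descends and converges to $u_1$. These orbits define the holomorphic continuation of $U$ to $0\le\operatorname{Im}y<d$, with $Y(U(y))=y$. Reflection gives the lower half of the strip.

Near $y=id$, put $\zeta=id-y$ with $0\le\arg\zeta\le\pi$, and $k=\kappa\sqrt{2c_1}$. Equation (5) gives

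$$
g=-\sqrt{2c_1}\,e^{-\kappa u}\Big[1-\frac{a_1}{2c_1}e^{2u}+\dots\Big],\qquad
k\zeta=e^{\kappa u}\Big[1+\frac{\kappa a_1}{2c_1(\kappa+2)}e^{2u}+\dots\Big],
$$

with remainders $O(|u\,e^{(2\kappa-2)u}|)$. The second relation can be inverted for small $\zeta$. Since $\kappa>2$, the remainders are $o(|\zeta|)$, and

$$
V\sim(k\zeta)^{1/\kappa},\qquad
U'=-\frac1{\kappa\zeta}\Big[1-\frac{a_1(k\zeta)^{2/\kappa}}{c_1(\kappa+2)}+o(|\zeta|)\Big].\tag{7}
$$

Consider the boundary line $y=id+s$. For $s<0$ the orbit is real and comes from $u_1$. As $s\to0^+$ we have $\operatorname{Im}U\to\theta_0$, and (7) shows that $\operatorname{Im}U'$ is asymptotic to a positive multiple of $-s^{2/\kappa-1}\sin2\theta_0$. This tends to $-\infty$. By (6), the orbit starts in $\mathcal R$, and so it remains there. Writing $\Theta_0(s)=\operatorname{Im}U(id+s)$, we have proved

$$
\begin{gathered}
\Theta_0(s)=0\quad(s<0),\qquad \Theta_0(0^+)=\theta_0,\qquad\Theta_0(+\infty)=0,\\
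\sup_{0<s\le s_1}\Theta_0'(s)<0\quad\text{for every }s_1>0.
\end{gathered}\tag{8}
$$

By continuous dependence of orbits, $U$ and $U'$ extend continuously to the closed strip $|\operatorname{Im}y|\le d$ with the points $\pm id$ removed, and $U'\ne0$ there. As $\operatorname{Re}y\to-\infty$ and $+\infty$, $U$ tends uniformly to $u_1$ and $u_3$ at the exponential rates $\lambda_1$ and $\lambda_3$.

### B. Perturbed solutions on half-lines

Choose $R$ so that the point where $V=v_2$ lies in $(-R,R)$, and let
$$\mathcal D=\{y:\ |\operatorname{Re}y|/R+|\operatorname{Im}y|/d\le1\}.$$
For $t\in\mathbb R$ and $y_0\in\mathcal D$, we solve (4) separately on $x\ge t$ and on $x\le t$ in the form

$$
v(x)=V(y_0+s)+h(s),\qquad s=x-t,\qquad h(0)=0.\tag{9}
$$

Only the shift $y_0$ is complex. The coordinate $x$ stays real, so $T$ need not be analytic.

We treat $s\ge0$; the other side is identical, with $\lambda_1$ in place of $\lambda_3$. Put $\nu=1/\kappa<1/2$ and $\rho(s)=\min\{1,\ d-|\operatorname{Im}y_0|+s\}$. Section III A gives, uniformly in $y_0\in\mathcal D$,

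$$
|V|\asymp\rho^{\nu},\qquad |V'|\asymp\rho^{\nu-1}e^{-\lambda_3s},\qquad |V''/V'|\le C/\rho .
$$

Also $|W'''|\le C\rho^{-2-\nu}$ within distance $|V|/2$ of $V$. Equation (4) becomes

$$
h''-W''(V)h=\mathcal N(h)\equiv W'(V+h)-W'(V)-W''(V)h+B-P_0-\frac{T-T_0}{V+h}.
$$

Its bounded solutions with $h(0)=0$ are the fixed points of $h=\mathcal G\mathcal N(h)$, where

$$
(\mathcal Gf)(s)=-V'(y_0+s)\int_0^s\frac{dr}{V'(y_0+r)^2}\int_r^\infty V'(y_0+\tau)f(\tau)\,d\tau .
$$

If $|f|\le\rho^{-\nu}$, the inner integral is at most $Ce^{-\lambda_3r}(1-\ln\rho(r))$ in modulus. Since $\nu<1/2$, it follows that

$$
|\mathcal Gf|+\rho\,|(\mathcal Gf)'|\le C\rho^{2-\nu}(1-\ln\rho)\le C\rho^{1+\nu}.
$$

Use the norm $\|h\|=\sup|h|/\rho^{1+\nu}$ and put $\eta=\epsilon+|B-P_0|$. On a ball $\|h\|\le r_0$ of small fixed radius,

$$
|\mathcal N(0)|\le C\eta\rho^{-\nu},\qquad
|\mathcal N(h)-\mathcal N(\tilde h)|\le C(r_0+\eta)\rho^{-\nu}\|h-\tilde h\| .
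$$

For small $\eta$, the map $\mathcal G\mathcal N$ is thus a contraction of this ball. Its unique fixed point satisfies

$$
|h/V|\le C\eta\rho,\qquad |(h/V)'|\le C\eta .\tag{10}
$$

The iterates converge uniformly in the parameters. Hence $h$ and $h'$ are holomorphic in $B$ and in $y_0$ in the interior of $\mathcal D$. By dominated convergence, for $s\ne0$ they are continuous up to $y_0=id$.

The same contraction, with $\rho\equiv1$, applies near any $B_0\in I$. One replaces $V$ by any of the four unperturbed separatrix branches joining the level $v_2$ to a saddle, shifted by a small complex $y_0$. The solutions are analytic in $B$ and in the boundary value, Lipschitz in $T$ in the supremum norm, and $C^1$ in $t$. Finitely many $B_0$ suffice to cover $I$, and uniqueness makes the constructions agree.

On the whole line, the contraction about the constants $v_1$ and $v_3$ gives periodic solutions $v_S=v_1+O(\epsilon)$ and $v_L=v_3+O(\epsilon)$. Near either saddle, the difference $\chi$ of two real solutions obeys

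$$
\chi''=Q(x)\chi,\qquad Q\ge\text{const}>0 .\tag{11}
$$

So $v_S$ and $v_L$ are hyperbolic, and the real half-line solutions converge to them exponentially.

We obtain four positive $L$-periodic functions

$$
w_S^u(t),\qquad w_S^s(t),\qquad w_L^u(t),\qquad w_L^s(t).
$$

They are the speeds $|v'|$ at which the unstable and stable manifolds of $v_S$ and $v_L$ meet the level $v=v_2(B)$ at $x=t$. The splittings of the rising and falling interfaces are

$$
D_\uparrow=w_S^u-w_L^s,\qquad D_\downarrow=w_S^s-w_L^u .
$$

### C. A nonconstant temperature always splits the interfaces

Let $\eta$ be small and $B$ real, and suppose that $D_\uparrow(t)=0$ for all $t$. We show that $T$ is constant.

Let $\Delta(t,y_0)$ be the jump of $v'$ at $x=t$ between the two half-line solutions (9). By assumption, for each $t'$ there is a heteroclinic solution crossing $v_2$ at $t'$ with positive slope. As $t'$ varies near $t$, its value at $x=t$ fills an interval. By uniqueness in the ball, it coincides on both sides of $t$ with (9) for the corresponding real $y_0$. Thus $\Delta(t,\cdot)$ vanishes on a real interval, and hence throughout the interior of $\mathcal D$.

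For $y_0=i\sigma$ with $0<\sigma<d$, Eq. (9) therefore defines a complex solution on the whole real line. Put

$$
H=\tfrac12v'^2-W(v)-(B-P_0)v+(T-T_0)\ln v,\qquad\text{so that}\qquad H'=T'\ln v .
$$

For large $|s|$, the function $\operatorname{Im}v$ is a bounded solution of an equation of type (11). It decays exponentially together with its derivative, uniformly in $\sigma$. Hence $\operatorname{Im}H\to0$ at both ends, and the bounded function $\Theta=\operatorname{Im}\ln v$ satisfies $\int T'\Theta\,dx=0$.

Let $\sigma\to d$. At $y_0=id$ all the data of the contraction on $x<t$ are real, so $\Theta=0$ there. Dominated convergence gives

$$
\int_t^\infty T'(x)\Theta(x)\,dx=0,\qquad
\Theta=\Theta_0(s)+\operatorname{Im}\ln(1+h/V).\tag{12}
$$

We claim that $\Theta'<0$ for all $x>t$. In the variable $u=\ln v$, Eq. (4) reads
$$u''+u'^2=N(u,T),\qquad N=e^{-u}[B-P(e^u,T)].$$
The function $N$ is real for real $u$, and $\partial_uN=\lambda_3^2$ at the unperturbed saddle. We can therefore fix $s_1$, independently of $T$, such that for $s\ge s_1$

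$$
(|v|^2\Theta')'=|v|^2\operatorname{Im}N=\tilde Q\,|v|^2\Theta,\qquad\tilde Q>0 .
$$

For small $\eta$, Eqs. (8) and (10) give $\Theta'<0$ on $0<s\le s_1$, and $\Theta>0$ at $s=s_1$. Since $\Theta\to0$ at infinity, the last equation forces $\Theta>0$ and $\Theta'<0$ for $s\ge s_1$ as well. This proves the claim.

Now choose $t$ to be a point where $T$ attains its minimum. Integrating (12) by parts yields

$$
\int_t^\infty\big[T(x)-\min T\big]\,\big[-\Theta'(x)\big]\,dx=0 .\tag{13}
$$

The first factor is nonnegative and the second is strictly positive, so $T$ is constant. The reflection $x\to-x$ exchanges $D_\uparrow$ and $D_\downarrow$. We conclude that **for small $\eta$ and nonconstant $T$, neither $D_\uparrow$ nor $D_\downarrow$ vanishes identically.**

### D. From splitting to chaos

From now on $T$ is nonconstant and $B\in I$.

The integral $\oint(v'\,dv-H\,dx)$ is unchanged when a closed curve in the space $(x \bmod L,v,v')$ slides along solutions. For a curve $(t,w)$ on the level $v_2$ that winds once in $t$, it equals $-\frac12\oint w^2dt$ plus a term independent of the curve. Deforming each of our four curves to the periodic orbit within its invariant manifold gives

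$$
\oint(w_S^u)^2dt=\oint(w_S^s)^2dt,\qquad\oint(w_L^u)^2dt=\oint(w_L^s)^2dt .\tag{14}
$$

At $T=T_0$ the speeds reduce to constants $w_S$ and $w_L$, and both splittings equal $D_0=w_S-w_L$. This vanishes at $P_0$, and

$$
\frac{dD_0}{dB}=\frac{v_2-v_1}{w_S}+\frac{v_3-v_2}{w_L}>0 .
$$

By analyticity and Cauchy's estimate, $D_\uparrow$ and $D_\downarrow$ are $O(\epsilon)$-close to $D_0$ together with their $B$-derivatives. They are therefore strictly increasing in $B$.

It follows that the two sides of (14) for $S$ equal those for $L$ at some $B_*=P_0+O(\epsilon)$. At $B_*$, Sec. III C forces both splittings to take both signs. By monotonicity, the pressures at which both do so form an open interval

$$
J=(B^-,B^+)\ni B_*,\qquad B^\pm=P_0+O(\epsilon).
$$

*The return map.* Let $w_0$ be half the smallest unperturbed speed on $I$. Fix a small $\delta>0$, and take $\epsilon$ small compared with it. On any monotone stretch of a solution, the unperturbed energy changes by $-\int(T-T_0)\,d\ln v=O(\epsilon)$, whatever the period. The force $B-P$ is negative on $[v_2+\delta,v_3-\delta]$. Equation (11) applies in the zone $|v-v_3|\le\delta$, which contains $v_L$.

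A solution launched upwards from $v_2$ at $x=t$, with speed $w\ge w_0$, rises monotonically past $v_2+2\delta$. There are then three alternatives.

1. It stops below the zone, or leaves the zone downwards, before meeting $v_L$. It then falls monotonically and recrosses $v_2$ with nonzero speed.
2. It crosses $v_L$ before returning.
3. It stays in the zone below $v_L$ forever.

The first two are open conditions. In the third, (11) shows that the solution equals the member of the stable family of $v_L$ that enters the zone at the same $x$. Such a member exists by continuity and periodicity. Hence $w=w_L^s(t)$. Since $w=w_0$ gives the first alternative, so does every $w\in[w_0,w_L^s(t))$.

Thus, wherever $D_\uparrow(t)<0$, the unstable manifold of $v_S$ returns to $v_2$ at a position $\hat t(t)$ with a speed $\hat w(t)$. Both are $C^1$ in $t$. Define

$$
F(t)=\hat w(t)-w_S^s(\hat t(t)).
$$

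Zeros of $F$ are homoclinic orbits of $v_S$. The invariant manifolds of the period map are analytic curves, so on an interval these zeros are isolated unless $F\equiv0$. If $F$ takes both signs on an interval, the two manifolds therefore cross topologically.

We use the theorem of Burns and Weiss [16]: *if the stable and unstable manifolds of a hyperbolic fixed point of a $C^1$ surface diffeomorphism cross topologically, with contact of any order, then some iterate has the full two-shift as a topological factor on a compact invariant set.*

To obtain a global diffeomorphism, modify the force outside a compact interval of positive $v$ that contains $v_1$ and $v_3$ in its interior. Make it smooth and globally Lipschitz, negative on the left and positive on the right. By convexity, bounded solutions never enter the modified region. Hence **if $F$ takes both signs on an interval, Eq. (4) is chaotic.**

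*Pressures in $J$.* Take a maximal interval on which $D_\uparrow<0$, and let $t$ approach an endpoint. The solution approaches one on the stable manifold of $v_L$. Its stay in the zone becomes arbitrarily long, and $\hat t\to+\infty$.

Compare it with the member of the unstable family of $v_L$ that leaves the zone at the same $x$. Their difference obeys (11), is bounded during the stay and vanishes at its end. Its slope there consequently tends to zero. Thus $\hat w-w_L^u(\hat t)\to0$, and

$$
F(t)=-D_\downarrow(\hat t(t))+o(1).
$$

Since $D_\downarrow$ is periodic and takes both signs, so does $F$. Every $B\in J$ is chaotic.

*Pressures below $J$.* After reflecting $x$ if necessary, we may assume $\max_tD_\uparrow(t,B^-)=0$. For $B<B^-$, the function $F$ is then defined for all $t$.

The curve $(\hat t,\hat w)$ is simple and winds once around the cylinder. By the invariance above and (14), it has the same integral $\oint w^2dt$ as the graph of $w_S^s$. If it lay on one side of that graph without coinciding with it, the region between them would have positive area and the integrals would differ. So either $F$ takes both signs or $F\equiv0$. Let $Z$ be the set of $B\in I$ with $B<B^-$ and $F\equiv0$.

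The set $Z$ does not accumulate at $B^-$. Indeed, if $F\equiv0$, then $t\mapsto\hat t$ is continuous, injective and commutes with translation by $L$. The oscillation of $\hat t-t$ is therefore at most $L$. But as $B\to B^-$, the difference $\hat t-t$ diverges at a point where $D_\uparrow(t,B^-)=0$, and stays bounded at a point where $D_\uparrow(t,B^-)<0$. A point of the latter kind exists because $B^-<B_*$.

Nor does $Z$ accumulate elsewhere. Fix $t$ and $B_0<B^-$, and put $x_1=\hat t(t,B_0)$. For $B$ near $B_0$, the condition $F(t,B)=0$ says that $v'(x_1)$ equals the slope of the stable half-line solution with boundary value $v(x_1)$. By Sec. III B, this is an analytic equation in $B$. If $Z$ had an accumulation point below $B^-$, the identity theorem would give $F(t,B)=0$ for all $t$ and all $B<B^-$ in $I$. This contradicts the previous paragraph, so $Z$ is finite.

*Pressures above $J$.* The same argument applies with $v_S$ and $v_L$ exchanged, using the return map below the level $v_2$.

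Adding the two endpoints $B^\pm$ to the finite exceptional sets, we arrive at our main result.

> **Theorem.** Let $0\le\alpha<1$, $q\ne0$, $b>0$, $A>0$ and $0<T_0<T_c$. Let $I$ be a compact interval in the range (3) with $P_0$ in its interior. There are constants $\epsilon_0,C>0$ with the following property. For every nonconstant periodic $C^1$ profile $T$, of any period, with $\epsilon=\sup|T-T_0|\le\epsilon_0$, Eq. (4) is chaotic
>
> (i) for every $B$ in a nonempty open interval within distance $C\epsilon$ of $P_0$;
>
> (ii) for all but finitely many $B\in I$.

### E. Comparison with the Melnikov function

For $T=T_0+\epsilon\cos px$ with $p>0$, let $v_B$ be the unperturbed homoclinic or heteroclinic solution. The Melnikov function is

$$
M(x_0)=-\operatorname{Re}\big[e^{ipx_0}K(p,B)\big],\qquad
K(p,B)=\int_{-\infty}^{\infty}(\ln v_B)'\,e^{ipx}\,dx .
$$

It has simple zeros if $K\ne0$, and it vanishes identically if $K=0$.

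At $B=P_0$ take $v_B=V$. Shifting the contour gives $\int U'(x\pm i\sigma)e^{ipx}dx=e^{\pm p\sigma}K$ for $0<\sigma<d$. Subtract these two identities, integrate by parts and let $\sigma\to d$. This yields

$$
K(p,P_0)=\frac p{\sinh pd}\int_0^\infty\Theta_0(s)e^{ips}ds .
$$

Another integration by parts, together with (8), gives

$$
\operatorname{Im}K(p,P_0)=\frac1{\sinh pd}\int_0^\infty(1-\cos ps)\,[-\Theta_0'(s)]\,ds>0 .\tag{15}
$$

At the phase transition pressure, the Melnikov function therefore has simple zeros for every wave number.

For $B$ slightly below $P_0$, take $v_B$ even, and define $\ell_B>0$ by $v_B(-\ell_B)=V(0)$. As $B\to P_0$, the length $\ell_B$ tends continuously to infinity, and $v_B(x-\ell_B)\to V(x)$ locally in $C^1$. On $x<\ell_B$ the function $(\ln v_B)'(x-\ell_B)$ is positive, and its integral tends to $u_3-u_1=\int U'dx$. Extended by zero, it thus converges to $U'$ in $L^1$. Since $(\ln v_B)'$ is odd,

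$$
K(p,B)=2i\operatorname{Im}\big[e^{-ip\ell_B}K(p,P_0)\big]+o(1).\tag{16}
$$

The left side is purely imaginary and continuous in $B$. By (15) and (16), its imaginary part changes sign infinitely often as $B\to P_0$. The same reasoning applies above $P_0$. Hence, **for every $p>0$, the Melnikov function vanishes identically at infinitely many pressures accumulating at $P_0$.** By the Theorem, for each $0<\epsilon\le\epsilon_0$ all but finitely many of these pressures are nevertheless chaotic.

## IV. Discussion and summary

We have shown that the spatial chaos of the charged dilaton-AdS black hole fluid needs neither a harmonic perturbation nor an amplitude adapted to the wavelength. Below one fixed amplitude, every nonconstant periodic temperature profile gives chaos at all but finitely many pressures in $I$. The mechanism is the monotonicity (8), which follows from the three-term form of the equation of state and leads to the positive integrand in (13). The dilaton parameter may change the bound $\epsilon_0$, but the conclusion holds throughout $0\le\alpha<1$.

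We have also settled the nondegeneracy question left open in [8] at the phase transition pressure. There the Melnikov function has simple zeros for every wave number. The assertion that it has simple zeros at all pressures is false, so an argument beyond first order is needed.

The bound $\epsilon_0$ is not computed explicitly, and it is not claimed to be uniform as $T_0\to T_c$ or $\alpha\to1$. We do not know whether the finite exceptional set of pressures is always empty. The threshold for temporal chaos is not addressed here.
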